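\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\fa}{{\mathfrak a}}\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fg}{{\mathfrak g}}\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fj}{{\mathfrak j}}\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\rad}{\operatorname{rad}}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}

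\begin{document}

\title[Lie quasi-bialgebras and twisted Lie bialgebras]
{Lie quasi-bialgebras \\ embed in twisted Lie bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every finite-dimensional complex Lie quasi-bialgebra is
contained in a twist of a finite-dimensional Lie bialgebra. Equivalently,
every Manin pair is a transversal reduction of a Manin triple. We deduce that
the quantization of such a Lie quasi-bialgebra is contained in a twisted Hopf
algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Drinfeld showed that the Lie quasi-bialgebra structures on a Lie algebra
$\fh$, taken up to twist, are classified by the Manin pairs $(\fe,\fh)$
(\cite{Dr}). Such a structure can be twisted into a Lie bialgebra exactly when
$\fh$ has a complementary Lagrangian subalgebra in $\fe$. This often fails,
even for abelian $\fh$; the obstructions are studied in \cite{ARZ} as part of
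the Dirac complement problem. Nevertheless, several families of quasi-Hopf
algebras have been found inside twists of larger Hopf algebras
(\cite{ER,Ge,EG}). The corresponding embedding problem is to decide whether
every finite-dimensional Lie quasi-bialgebra is contained in a twist of a
finite-dimensional Lie bialgebra.

In this paper, we prove that over $\CC$ the answer is always positive
(Theorem \ref{thm:main}). Thus all obstructions to the existence of a
complement disappear after a finite-dimensional enlargement of the Manin pair.
We have not seen the problem stated in this generality. A positive answer was
available when the double $\fe$ carries a solution of the modified classical
Yang-Baxter equation (\cite{EKS}), and when $\fh$ is abelian and its
$3$-cocycle becomes exact on a finite-dimensional extension of $\fh^*$. We
make no assumption on $\fh$ or on its double.

We first restate the problem in terms of covers of Manin pairs (Section
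\ref{sect:covers}). We then show that the essential case is that of a
nilpotent quadratic Lie algebra with an action of a reductive Lie algebra.
Such an algebra has a self-dual filtration, and the Yang-Baxter equation can
be solved explicitly when the filtration comes from a grading (Section
\ref{sect:gradings}).

The main step is to cover a filtered Manin pair by a graded one. The
obstructions to doing so are Lie algebra $3$-cocycles. We remove them one at a
time by a free construction, which the grading keeps finite-dimensional
(Section \ref{sect:graded}). In Section \ref{sect:main}, we deduce the
embedding theorem and its quantum counterpart (Theorem \ref{thm:quantum}).

Section \ref{sect:examples} contains examples, and the cases which our method
does not reach.

\section{Covers of Manin pairs} \label{sect:covers}

In this section, we express embeddings of Lie quasi-bialgebras in terms of
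their doubles. Lie algebras are complex and, unless they are defined by
generators and relations, finite-dimensional.

\subsection{Manin pairs}

A {\it quadratic Lie algebra} is a Lie algebra $\fe$ with a nondegenerate
invariant symmetric form $\langle\ ,\ \rangle$. We write $\bar\fe$ for $\fe$
with the opposite form, and set
$\Phi_\fe(x,y,z)=\langle[x,y],z\rangle$. A subspace equal to its orthogonal is
{\it Lagrangian}; it is a subalgebra if and only if $\Phi_\fe$ vanishes on it.
A {\it Manin pair} $(\fe,\fh)$ consists of $\fe$ and a Lagrangian subalgebra
$\fh$.

Let $\fm\cong\fh^*$ be a Lagrangian complement of $\fh$. The components
$\wedge^2\fm\to\fm$ and $\wedge^2\fm\to\fh$ of the bracket define
$\delta:\fh\to\wedge^2\fh$ and $\varphi\in\wedge^3\fh$. Extend $\delta$ to a
derivation of $\wedge\fh$, and the Lie bracket to the Schouten bracket. With
the usual normalizations, the Jacobi identity of $\fe$ says that
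\begin{equation}\label{eq:qlb}
\delta\ \text{is a $1$-cocycle},\qquad \delta^2=[\varphi,\cdot\,],\qquad
\delta\varphi=0 .
\end{equation}
A triple $(\fh,\delta,\varphi)$ satisfying (\ref{eq:qlb}) is a {\it Lie
quasi-bialgebra}, and a {\it Lie bialgebra} if $\varphi=0$. It always arises
in this way, from its {\it double} $\fh\oplus\fh^*$. The other Lagrangian
complements are parametrized by $f\in\wedge^2\fh$, and give the {\it twists}
of $\fh$, whose cobrackets are $\delta+[f,\cdot\,]$ (see \cite{Dr,AK}). A
{\it sub-quasi-bialgebra} of $(\fg,\delta,\varphi)$ is a Lie subalgebra $\fh$
such that $\delta(\fh)\subset\wedge^2\fh$ and $\varphi\in\wedge^3\fh$.

The {\it diagonal pair} of a quadratic Lie algebra $\fu$ is
$(\fu\oplus\bar\fu,\Delta\fu)$. The antidiagonal is a $\Delta\fu$-stable
Lagrangian complement. It defines a Lie quasi-bialgebra
$\fu_\Delta=(\fu,0,\varphi_\fu)$, where $\varphi_\fu$ is a fixed multiple of
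the trivector dual to $\Phi_\fu$.

By an {\it $r$-matrix} on $\fu$, we mean a skew operator $\rho$ such that
\begin{equation}\label{eq:myb}
[\rho x,\rho y]-\rho([\rho x,y]+[x,\rho y])=-[x,y].
\end{equation}
The pairs $((\rho+1)x,(\rho-1)x)$ then form a Lagrangian subalgebra
complementary to $\Delta\fu$, so $\fu_\Delta$ is a twist of a Lie bialgebra.

\subsection{Covers}

\begin{defin}
A {\em cover} of a Manin pair $(\fe,\fh)$ is a quadruple
$(\fp,\fg,\fc,\pi)$, where

1) $(\fp,\fg)$ is a Manin pair, and $\fc\subset\fp$ is a subalgebra such that
$\fc^\perp\subset\fc$ and $\fc+\fg=\fp$,

2) $\pi:\fc\to\fe$ is a surjective Lie algebra morphism preserving the forms,
and $\pi(\fc\cap\fg)=\fh$.
\end{defin}

The kernel of $\pi$ is $\fc^\perp$, and $\fc^\perp\cap\fg=(\fc+\fg)^\perp=0$.
We therefore identify $\fh$ with $\fc\cap\fg$.

\begin{lemma}\label{lemma:covers}
a) Let $(\fp,\fg,\fc,\pi)$ cover $(\fe,\fh)$, and let $\fm$ be a Lagrangian
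complement of $\fh$. Then $\pi^{-1}(\fm)$ is a Lagrangian complement of
$\fg$, and for these complements $\fh$ is a sub-quasi-bialgebra of $\fg$.

b) If $\fh$ is a sub-quasi-bialgebra of $\fg$, then the double of $\fg$
covers that of $\fh$, with $\fc=\fh\oplus\fg^*$.

c) If $(\fp',\fg',\fc',\pi')$ covers $(\fp,\fg)$ and $(\fp,\fg,\fc,\pi)$
covers $(\fe,\fh)$, then $(\fp',\fg',\pi'^{-1}(\fc),\pi\pi')$ covers
$(\fe,\fh)$.

d) The diagonal pair of $\fe$ covers $(\fe,\fh)$.
\end{lemma}

{\em Proof.} In a, the space $\pi^{-1}(\fm)$ is isotropic, has half the
dimension of $\fp$, and meets $\fg$ trivially. The tensors $\delta_{|\fh}$
and $\varphi$ of $\fg$ are values of $\Phi_\fp$ on $\fc$, and there
$\Phi_\fp=\pi^*\Phi_\fe$. In b, the conditions on $\delta$ and $\varphi$ say
that $\fh\oplus\fg^*$ is a subalgebra; take for $\pi$ the identity on $\fh$
and the restriction map on $\fg^*$. Part c follows from
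$\fc'=\pi'^{-1}(\fc)+(\fc'\cap\fg')$. In d, take $\fc=\fe\oplus\fh$ and the
first projection. \hfill\qed\medskip

\begin{remark}
By parts a and d, if $\fe$ has an $r$-matrix, then $\fh$ is contained in a
twist of a Lie bialgebra structure on $\fe$. This observation is made in
\cite{EKS}, Section 1.1. We will apply it to a cover of $(\fe,\fh)$.
\end{remark}

\subsection{Double extensions} \label{sect:ext}

Let a Lie algebra $\fr$ act on a quadratic Lie algebra $\fu$ by skew
derivations, and let $B$ be an invariant symmetric form on $\fr$, possibly
degenerate. The {\it double extension} (\cite{MR}) is the quadratic Lie
algebra
$$
E(\fr,\fu,B)=\fr\ltimes(\fu\oplus\fr^*).
$$
Here $\fu\oplus\fr^*$ is the central extension of $\fu$ by the cocycle
$(x,y)\mapsto\langle(\cdot)x,y\rangle\in\fr^*$, and the square of
$a+x+\alpha$ is $B(a,a)+\langle x,x\rangle+2\alpha(a)$.

Set $\fr^2=\fr\oplus\fr$. Assume that $\fr^2$ acts on a Manin pair
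$(\fp,\fg)$, by which we mean that it acts on $\fp$ by skew derivations and
that the diagonal $\Delta\fr$ preserves $\fg$. We obtain a Manin pair
$$
\wh\fp=E(\fr^2,\fp,B\oplus(-B)),\qquad
\wh\fg=\Delta\fr\oplus\fg\oplus(\Delta\fr)^\perp ,
$$
where $(\Delta\fr)^\perp\subset(\fr^2)^*$ is the annihilator of $\Delta\fr$.
Applied to the diagonal pair of $\fu$, this construction gives the diagonal
pair of $E(\fr,\fu,B)$, after a change of sign on the second copy of $\fr^*$.

A cover $(\fp,\fg,\fc,\pi)$ of $(\fe,\fh)$ is {\it equivariant} if $\fr^2$
acts on both pairs, semisimply on $\fp$, preserves $\fc$ and commutes with
$\pi$. In that case $(\wh\fp,\wh\fg)$ covers $(\wh\fe,\wh\fh)$, with
$$
\wh\fc=\fr^2\oplus\fc\oplus(\fr^2)^*,\qquad
\wh\pi=\mathrm{id}\oplus\pi\oplus\mathrm{id}.
$$
An $\fr^2$-invariant central element of $\fp$ is central in $\wh\fp$.

\section{Gradings on quadratic Lie algebras} \label{sect:gradings}

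In this section, we pass from arbitrary quadratic Lie algebras to nilpotent
ones, filter the latter, and solve (\ref{eq:myb}) in the graded case.

\subsection{The nilpotent core}

\begin{prop}\label{prop:core}
Let $\fu$ be a quadratic Lie algebra with no nonzero semisimple ideal. There
is an abelian Lie algebra $\ft$ of skew derivations of $\fu$ such that
$$
E(\ft,\fu,0)\cong E(\fr,\fd,B),
$$
where $\fd$ is nilpotent and $\fr$ is reductive and acts semisimply on $\fd$.
The center of this algebra is $Z\oplus(\fr^*)^\fr$, where $Z$ is the space of
$\fr$-invariant central elements of $\fd$.
\end{prop}

{\em Proof.} Let $\fs$ be a Levi subalgebra and $\fn_0$ the nilradical of
$\fu$. Let $\fj$ be a Cartan subalgebra of the centralizer of $\fs$ in
$\rad\fu$. Since $[\fu,\rad\fu]\subset\fn_0$, we have $\rad\fu=\fj+\fn_0$.
For $y\in\fj$, let $y_s$ be the semisimple part of $\ad y$. As $\fj$ is
nilpotent, $y\mapsto y_s$ is linear, and its image $\ft$ consists of
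commuting skew derivations. They vanish on $\fs$ and map $\fu$ to $\fn_0$.

Set $\wt\fu=E(\ft,\fu,0)$. Its reductive subalgebra $\fr=\fs\oplus\ft$ acts
semisimply on it. The nilradical $\fn$ of $\wt\fu$ consists of the
$\ad$-nilpotent elements of the radical $\ft\oplus\rad\fu\oplus\ft^*$. It
contains $\fn_0$, $\ft^*$ and all $y-y_s$, and it meets $\ft$ trivially.
Hence $\wt\fu=\fr\ltimes\fn$.

Let us show that $\fn^\perp\subset\fn$. The ideal $\fn^\perp$ commutes with
$\fn$, so its image $J$ in $\fr$ is an ideal which acts on $\fn$ by nilpotent
operators. Since $J$ is reductive and acts semisimply, it acts trivially on
$\fn$. Then $J\cap\ft=0$, because $\ft$ acts faithfully on $\wt\fu$.
Moreover $J\cap\fs$ is a semisimple ideal of $\fu$, so $J=0$.

The form now identifies $\fn^\perp$ with $\fr^*$. The space
$\fd=(\fr\oplus\fn^\perp)^\perp$ is an $\fr$-stable complement of $\fn^\perp$
in $\fn$. Give it the bracket of $\fn/\fn^\perp$, and let $B$ be the
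restriction of the form to $\fr$. By invariance of the form,
$\wt\fu=E(\fr,\fd,B)$. The center lies in $\fn$ and is $\fr$-invariant, which
gives the last statement. \hfill\qed\medskip

\begin{remark}
This combines Malcev's splitting of a Lie algebra with the description of
quadratic Lie algebras in \cite{MR}.
\end{remark}

\subsection{A self-dual filtration}

A multilinear form on a graded space has {\it degree} $w$ if it vanishes on
homogeneous arguments whose degrees do not add up to $w$. A quadratic Lie
algebra is {\it $N$-graded} if it is a graded Lie algebra
$\bigoplus_{a=0}^N\fp_a$ and its form has degree $N$. It is {\it strictly}
$N$-graded if in addition $\fp_0=\fp_N=0$.

\begin{prop}\label{prop:filt}
Let $\fr$ act semisimply, by skew derivations, on a nilpotent quadratic Lie
algebra $\fd$. There is an $\fr$-stable decomposition of the vector space
$\fd=\bigoplus_{a=1}^{N-1}\fd_a$, for some $N\geq2$, such that the form has
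degree $N$, the center is a graded subspace, and
$[\fd_a,\fd_b]\subset\bigoplus_{c\geq a+b}\fd_c$.
\end{prop}

{\em Proof.} Let $\fd=C^1\supset C^2\supset\cdots$ be the lower central
series, and set $Z_j=(C^{j+1})^\perp$. Then $Z_0=0$ and $Z_1$ is the center.
Consider the $\fr$-stable decompositions $\fd=\bigoplus_{i,j\geq1}\fd^{ij}$
such that
$$
C^p=\bigoplus_{i\geq p}\fd^{ij},\qquad Z_q=\bigoplus_{j\leq q}\fd^{ij}.
$$
They exist by semisimplicity. They form a principal homogeneous space under
the unipotent group of $\fr$-linear maps which preserve both filtrations and
induce the identity on the bigraded quotient.

Replacing each $\fd^{ij}$ by the orthogonal of
$\bigoplus_{(p,q)\neq(j,i)}\fd^{pq}$ defines an involution of this space,
compatible with the involution $u\mapsto(u^*)^{-1}$ of the group. If it moves
a decomposition $D$ to $uD$, then it fixes $u^{1/2}D$. We may therefore
assume that $\fd^{ij}$ is paired with $\fd^{ji}$ only.

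Give $\fd^{ij}$ the degree $Ni/(i+j)$, where $N$ clears the denominators.
Only the assertion on the bracket remains to be proved. Assume that
$\Phi_\fd$ is nonzero on
$\fd^{i_1j_1}\times\fd^{i_2j_2}\times\fd^{i_3j_3}$. Then $C^{i_1+i_2}$ is not
orthogonal to $Z_{j_3}$, so $j_3\geq i_1+i_2$. By symmetry,
$i_k+j_k\geq i_1+i_2+i_3$ for all $k$, whence
$$
\sum_{k=1}^3\frac{i_k}{i_k+j_k}\leq1 .
$$
Thus all components of $\Phi_\fd$ have degree $\leq N$, as required.
\hfill\qed\medskip

We denote by $\fd^0$ the space $\fd$ with the degree-preserving part of the
bracket. It is a strictly $N$-graded quadratic Lie algebra with an action of
$\fr$.

\subsection{$r$-matrices in the graded case}

\begin{prop}\label{prop:r}
Let $\fp$ be strictly $N$-graded, and let a reductive Lie algebra $\fq$ act
semisimply on $\fp$ by skew derivations of degree $0$. Then $E(\fq,\fp,B)$
has an $r$-matrix, for every $B$. Every semisimple quadratic Lie algebra also
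has an $r$-matrix.
\end{prop}

{\em Proof.} A diagonalizable skew operator satisfies (\ref{eq:myb}) if and
only if
\begin{equation}\label{eq:eigen}
\rho_1\rho_2+\rho_2\rho_3+\rho_3\rho_1=-1
\end{equation}
whenever $\Phi$ is nonzero on three eigenvectors with eigenvalues
$\rho_1,\rho_2,\rho_3$.

Decompose $E(\fq,\fp,B)$ into weight spaces for a Cartan subalgebra $\fa$ of
$\fq$, and choose a total order on the group generated by the weights. Set
$\rho=1$ on the positive weight spaces and $\rho=-1$ on the negative ones.
The zero weight space is the orthogonal sum of its central subspace
$\fa\oplus\fa^*$ and of $\fp^\fa$. Set
$$
\rho=0\ \text{ on }\fa\oplus\fa^*,\qquad
\rho=\frac{1+\zeta^a}{1-\zeta^a}\ \text{ on }(\fp^\fa)_a,
$$
where $\zeta$ is a primitive $N$th root of unity. This operator is skew.

If three weights add up to $0$ and are not all zero, then one is positive and
one is negative, so (\ref{eq:eigen}) holds. On the zero weight space, $\Phi$
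is nonzero only on elements of $\fp^\fa$ whose degrees add up to $N$. For
them $\prod_k(\rho_k-1)=\prod_k(\rho_k+1)$, which is (\ref{eq:eigen}). In the
semisimple case, take $\rho=\pm1$ on the root spaces and $\rho=0$ on the
Cartan subalgebra. \hfill\qed\medskip

\begin{remark}
The two ingredients of $\rho$ are classical: the standard $r$-matrix, and the
Cayley transform of an automorphism without fixed vectors (see
\cite{BD,AGMM}).
\end{remark}

\section{Graded covers} \label{sect:graded}

In this section, we show that $3$-cocycles of degree less than $N$ can be made
exact by passing to a larger graded cover.

\subsection{Definition}

Let $\fr$ be reductive, and let $\fd$ and its decomposition be as in
Proposition \ref{prop:filt}. Let $Z$ be the space of $\fr$-invariant central
elements of $\fd$; it is graded. Set
$$
\fe=\fd\oplus\bar\fd,\qquad \fe^0=\fd^0\oplus\bar\fd^0,\qquad
\fh=\Delta\fd,\qquad \fz=\Delta Z .
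$$
Then $\fr^2$ acts on the Manin pairs $(\fe,\fh)$ and $(\fe^0,\fh)$. In this
section, $\fh$ carries the bracket of $\fe^0$.

\begin{defin}
A {\em graded cover} is an equivariant cover $(\fp,\fg,\fc,\pi)$ of
$(\fe^0,\fh)$ such that

1) $\fp$ is strictly $N$-graded, $\fg$ and $\fc$ are graded, and both $\pi$
and the action of $\fr^2$ preserve degrees,

2) the subspace $\fz\subset\fh=\fc\cap\fg$ is central in $\fp$ and
$\fr^2$-invariant.
\end{defin}

A {\it refinement} of a graded cover is an equivariant cover
$(\fp',\fg',\fc',\pi')$ of $(\fp,\fg)$ which satisfies condition 1, and whose
composite with $(\fp,\fg,\fc,\pi)$ is again a graded cover. We then set
$\fc''=\pi'^{-1}(\fc)$.

We call a skew form on $\fc$ {\it admissible} if it is $\fr^2$-invariant,
restricts to zero on $\fh$, and has $\fz$ in its kernel.

\subsection{Making a cocycle exact}

\begin{lemma}\label{lemma:efface}
Let $(\fp,\fg,\fc,\pi)$ be a graded cover, and let $\omega$ be an admissible
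$3$-cocycle on $\fc$, of degree $w<N$. There is a graded
$\fr^2$-equivariant extension
$$
0\to M\to\fc_1\to\fc\to0
$$
with the following properties.

a) $M$ is abelian, finite-dimensional, semisimple over $\fr^2$, and lies in
degrees $1,\dots,w-1$.

b) There is a graded $\Delta\fr$-equivariant Lie algebra section
$s:\fh\to\fc_1$ such that $s(\fz)$ is central and $\fr^2$-invariant.

c) The pullback of $\omega$ is $d\beta_1$, where $\beta_1$ is an
$\fr^2$-invariant $2$-form of degree $w$ with $s(\fz)$ in its kernel.
\end{lemma}

{\em Proof.} Let $U$ be the enveloping algebra of $\fc/\fz$, and let $I$ be
its graded dual, with the action $(xf)(u)=f(ux)$. Place the dual of $U_b$ in
degree $w-b$. Then $I$ is a graded module, and $I_w=\CC$ is a trivial
submodule.

The degree-preserving cochains of $\fc/\fz$ with values in $I$ form the dual
of the degree $w$ part of the Koszul resolution. This complex is therefore
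exact in positive cohomological degrees. The same is true for $\fh/\fz$,
because $U$ is free over the enveloping algebra of $\fh/\fz$. These complexes
are finite-dimensional and semisimple over $\fr^2$ and $\Delta\fr$
respectively, so they remain exact after taking invariants.

View $\omega$ as a cochain with values in $I_w$. Then $\omega=d\alpha$, where
$\alpha$ is an $\fr^2$-invariant $2$-cochain. Since $\omega$ vanishes on
$\fh$, we have $\alpha_{|\fh}=-d\sigma$, where $\sigma$ is a
$\Delta\fr$-invariant $1$-cochain. As $\fc$ is positively graded, $\alpha$
and $\sigma$ take values in the submodule $I_{\geq1}$.

Set $M=I_{\geq1}/I_w$. The image $\eta$ of $\alpha$ in $M$ is a $2$-cocycle.
Let $\fc_1=\fc\oplus M$, with the bracket
$$
[(x,m),(y,n)]=([x,y],\,xn-ym+\eta(x,y)),
$$
and let $s(x)=(x,\sigma(x)\bmod I_w)$. Properties a and b are clear. Let
$p:\fc_1\to I$ be the projection to $M$, followed by the identification of
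$M$ with $\bigoplus_{0<a<w}I_a$. Then $dp\equiv-\eta$ modulo $I_w$. Hence
$\beta_1=\alpha+dp$ takes values in $I_w=\CC$, and it satisfies c.
\hfill\qed\medskip

\begin{remark}
The effacement of Lie algebra cohomology classes in finite-dimensional modules
goes back to Hochschild (\cite{Ho}). The use of an abelian extension to make a
$3$-cocycle exact is familiar for finite groups (see \cite{WWW,Ta}).
\end{remark}

\subsection{Lifting an extension to a cover}

We must now fit the extension $\fc_1$ into a Manin pair.

\begin{lemma}\label{lemma:dominate}
Let $\fc_1$ and $s$ satisfy a and b of Lemma \ref{lemma:efface}, with $w<N$.
There are a refinement $(\fp',\fg',\fc',\pi')$ and a graded
$\fr^2$-equivariant Lie algebra morphism $\lambda:\fc''\to\fc_1$, which lifts
$\pi':\fc''\to\fc$ and restricts to $s$ on $\fh$.
\end{lemma}

{\em Proof.} Form the double extensions of Section \ref{sect:ext}, with
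$B=0$. They are $N$-graded, with $\fr^2$ in degree $0$ and its dual in degree
$N$. Pulling $\fr^2\ltimes\fc_1$ back along $\wh\fc\to\fr^2\ltimes\fc$, we
obtain an extension $\wh\fc_1$ of $\wh\fc$ by $M$. The section $s$ extends to
$\wh\fh$, and $s(\fz)$ is central in $\wh\fc_1$.

\smallskip
{\it Step 1: generators.} Let $\fm\subset\wh\fc$ be the preimage of the
antidiagonal under $\wh\pi$. By Lemma \ref{lemma:covers}, it makes $\wh\fg$ a
Lie quasi-bialgebra, with $\delta(\wh\fh)=0$ and $\varphi\in\wedge^3\wh\fh$.
Let $\fm_1$ be the preimage of $\fm$ in $\wh\fc_1$. It is an $s(\wh\fh)$-stable
complement of $s(\wh\fh)$. Set
$$
W=\fm_1^*\supset\fm^*=\wh\fg,\qquad W_a=((\fm_1)_{N-a})^* .
$$
Then $W$ is a graded $\wh\fh$-module containing the adjoint module $\wh\fg$.
We have $W_0=\Delta\fr$ and $W_N=\wh\fg_N$, and $\fz$ acts trivially on $W$.

The component $\wedge^2\fm_1\to\fm_1$ of the bracket of $\wh\fc_1$ is dual to
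an $\wh\fh$-equivariant map $\delta:W\to\wedge^2W$. This map extends the
cobracket of $\wh\fg$ and raises degrees by $N$. The component
$\wedge^2\fm_1\to s(\wh\fh)$ is still given by $\varphi$. Just as in a
double, the $\fm_1$-component of the Jacobi identity on $\fm_1$ gives
\begin{equation}\label{eq:cojacobi}
\delta^2(v)=[\varphi,v]\qquad(v\in W),
\end{equation}
where $[x,v]$ stands for $x\cdot v$ when $x\in\wh\fh$.

\smallskip
{\it Step 2: a larger Lie quasi-bialgebra.} Let $P$ be the graded Lie algebra
generated by $W$, with the relations
$$
[x,y]=[x,y]_{\wh\fg}\quad(x,y\in\wh\fg),\qquad
[x,v]=x\cdot v\quad(x\in\wh\fh,\ v\in W).
$$
Let us show that $W$ injects into $P$. Choose an ordered basis of $W$ which
begins with a basis of $\wh\fh$, followed by its completion to a basis of
$\wh\fg$. The enveloping algebra of $P$ is presented by the rules
$vu\to uv+[v,u]$, for basis elements $v>u$ such that either $v\in\wh\fg$ or
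$u\in\wh\fh$. An overlap $v_1v_2v_3$ has either all three letters in
$\wh\fg$, or $v_2,v_3\in\wh\fh$. It resolves as in the
Poincar\'e--Birkhoff--Witt theorem, by the Jacobi identity in the first case
and by the module identity in the second. By the diamond lemma (\cite{Be}),
the letters remain linearly independent.

The map $\delta$ extends uniquely to a $1$-cocycle from the free Lie algebra
on $W$ to $\wedge^2P$. This cocycle kills the first relations, because
$\delta$ is a cocycle on $\wh\fg$. It kills the second ones, because $\delta$
is $\wh\fh$-equivariant and vanishes on $\wh\fh$. It thus descends to $P$.
The operator $\delta^2-[\varphi,\cdot\,]$ is a derivation of the Schouten
bracket, so it vanishes by (\ref{eq:cojacobi}). Hence $(P,\delta,\varphi)$
satisfies (\ref{eq:qlb}).

Since $\delta$ raises degrees by $N$, it maps the ideal $P_{>N}$ into degrees
greater than $2N$, and therefore into $P_{>N}\wedge P$. It follows that
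$$
\wt\fg=P/P_{>N}
$$
is a Lie quasi-bialgebra. It contains $W$, and $\wh\fg$ is a
sub-quasi-bialgebra of it. It is finite-dimensional, because $P$ is the sum of
$\Delta\fr$ and of the subalgebra generated by $W_{>0}$.

\smallskip
{\it Step 3: the cover.} The double $\wt\fp=\wt\fg\oplus\wt\fg^*$ is
$N$-graded. By Lemma \ref{lemma:covers}, it covers $(\wh\fp,\wh\fg)$, with
$\wt\fc=\wh\fg\oplus\wt\fg^*$ and a projection $\wt\pi$. The preimage of
$\wh\fc$ is $\wh\fh\oplus\wt\fg^*$. Define
$$
\lambda:\wh\fh\oplus\wt\fg^*\to s(\wh\fh)\oplus W^*=\wh\fc_1
$$
to be $s$ on $\wh\fh$ and the restriction map on $\wt\fg^*$. On both sides the
bracket is determined by that of $\wh\fh$, by the action of $\wh\fh$, and by
$\delta$ and $\varphi$. So $\lambda$ is a Lie algebra morphism lifting
$\wt\pi$.

Set $\fp'=\wt\fp_{>0}/\wt\fp_N$, and let $\fg',\fc',\pi'$ be the parts of
$\wt\fg,\wt\fc,\wt\pi$ in degrees $1,\dots,N-1$. This is a cover of
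$(\fp,\fg)$, and $\lambda$ induces a morphism $\fc''\to\fc_1$. The space
$\fz$ commutes with $W$, hence with $\wt\fg$. As $\delta(\fz)=0$, it is
central in $\wt\fp$.

\smallskip
{\it Step 4: the action of $\fr^2$.} The Lie algebra $\wt\fp_0$ is contained
in $\wh\fh\oplus\wt\fg^*$, and $\lambda$ maps it onto $\fr^2$. It contains
$\Delta\fr$, which acts semisimply on $W$, hence on $\wt\fp$. Write
$\fr=\fs\oplus\ft$, with $\fs$ semisimple and $\ft$ central. The centralizer
$\fq$ of $\Delta\ft$ in $\wt\fp_0$ still maps onto $\fr^2$.

Choose a Levi subalgebra of $\fq$ containing $\Delta\fs$. It is a direct sum
of ideals $S_1\oplus S_2$, where $\lambda(S_2)=0$ and
$\lambda:S_1\to\fs^2$ has an inverse $\tau_1$. The inclusion of $\Delta\fs$
has the form $(a,a)\mapsto\tau_1(a,a)+\tau_2(a)$, for a morphism
$\tau_2:\fs\to S_2$. Then $\tau(a,b)=\tau_1(a,b)+\tau_2(b)$ is a Lie algebra
section over $\fs^2$ which extends this inclusion.

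The centralizer of $\tau(\fs^2)$ in $\fq$ maps onto $\ft^2$, and $\Delta\ft$
is central in it. A Cartan subalgebra $\fj$ of this centralizer therefore
contains $\Delta\ft$ and maps onto $\ft^2$. Choose a linear section
$\tau:\ft^2\to\fj$ extending the inclusion of $\Delta\ft$.

Let $a\in\fs^2$ act on $\wt\fp$ by $\ad\tau(a)$, and let $a\in\ft^2$ act by
the semisimple part of $\ad\tau(a)$. Since $\fj$ is nilpotent and commutes
with $\tau(\fs^2)$, this is a semisimple action of $\fr^2$ by skew derivations
of degree $0$. It preserves $\wt\fc$ and $\wh\fh\oplus\wt\fg^*$, and it kills
$\fz$. On $\Delta\fr$ it is the adjoint action, which preserves $\wt\fg$. The
maps $\wt\pi$ and $\lambda$ are equivariant, because the actions of $\fr^2$ on
$\wh\fp$ and $\wh\fc_1$ are already semisimple. The induced action on $\fp'$
has all the required properties. \hfill\qed\medskip

\begin{remark}
Step 2 is a relative, truncated form of the Lie bialgebra structure on the
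free Lie algebra over a Lie coalgebra (see \cite{EH}).
\end{remark}

\begin{prop}\label{prop:kill}
Let $(\fp,\fg,\fc,\pi)$ be a graded cover, and let $\omega$ be an admissible
$3$-cocycle on $\fc$ of degree $w<N$. There is a refinement such that the
pullback of $\omega$ to $\fc''$ is the coboundary of an admissible $2$-form of
degree $w$.
\end{prop}

{\em Proof.} By the two lemmas, this pullback is $d\beta_2$, where
$\beta_2=\lambda^*\beta_1$ is invariant and has $\fz$ in its kernel. The
restriction of $\beta_2$ to $\fh$ is a $\Delta\fr$-invariant cocycle, since
$\omega$ vanishes on $\fh$. The composite
$\kappa:\fc''\to\fe^0\to\fd^0\cong\fh$, where the second map is the first
projection, is a Lie algebra retraction. It pulls $\Delta\fr$-invariant forms
back to $\fr^2$-invariant forms. So $\beta_2-\kappa^*(\beta_{2|\fh})$ is an
admissible primitive. \hfill\qed\medskip

\section{The embedding theorem} \label{sect:main}

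In this section, we deform a graded cover of $(\fe^0,\fh)$ into a cover of
$(\fe,\fh)$, without changing the Manin pair $(\fp,\fg)$. The embedding
theorem follows.

\subsection{Deformation of graded covers}

We keep the notation of Section \ref{sect:graded}.

\begin{prop}\label{prop:deform}
The Manin pair $(\fe,\fh)$ has an equivariant cover in which $\fp$ is strictly
$N$-graded, $\fr^2$ preserves the grading, and $\fz$ is central in $\fp$ and
$\fr^2$-invariant.
\end{prop}

{\em Proof.} Given a graded cover, set $V=\fp\oplus\bar\fe$, with the original
bracket of $\fe$. It is a graded vector space, whose form has degree $N$. The
components of $\Phi_V$ have degree at most $N$, and that of degree $N$ defines
the Lie algebra $V^0=\fp\oplus\bar\fe^0$.

The graph $\fl_0\cong\fc$ of $\pi$ is a Lagrangian subalgebra of $V^0$. We have
\begin{equation}\label{eq:transv}
\fl_0+(\fg\oplus\fe)=V,\qquad \fl_0\cap(\fg\oplus\fe)=\fh_0 ,
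\end{equation}
where $\fh_0=\{(x,x):x\in\fh\}$. The corresponding copy $\fz_0$ of $\fz$ is
central in $V$ and $\fr^2$-invariant.

For $j\geq1$, we call a {\it $j$-approximation} a graded cover together with
an isometry $\gamma$ of $V$ such that

(i) $\gamma$ commutes with $\fr^2$ and fixes $\fz_0$ pointwise, and $\gamma-1$
strictly raises degrees,

(ii) $\gamma(\fl_0)\cap(\fg\oplus\fe)\subset\fg\oplus\fh$,

(iii) the restriction of $\Psi=\gamma^*\Phi_V$ to $\fl_0$ has no component of
degree greater than $N-j$.

\noindent
The identity cover $\fp=\fc=\fe^0$, with $\gamma=1$, is a $1$-approximation.
We will construct a $(j+1)$-approximation from a $j$-approximation. By
(\ref{eq:transv}), (i) and (ii), each homogeneous $x\in\fh_0$ is the lowest
degree term of some $\wt x\in\fl_0$ such that
$\gamma\wt x\in\fg\oplus\fh$.

\smallskip
{\it Step 1: the obstruction.} Let $\Psi_i$ be the component of $\Psi$ of
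degree $N-i$, and let $\omega$ be the restriction of $\Psi_j$ to $\fl_0$. It
is $\fr^2$-invariant and has $\fz_0$ in its kernel. Since $\Phi_V$ vanishes on
$\fg\oplus\fh$, evaluating $\Psi$ on three lifts $\wt x$ and using (iii) shows
that $\omega$ vanishes on $\fh_0$. So $\omega$ is admissible.

The form of $V$ defines a graded Poisson bracket on $\wedge V^*$, in terms of
which the Jacobi identity reads $\{\Psi,\Psi\}=0$. Therefore
$$
2\{\Psi_0,\Psi_j\}=-\sum_{0<i<j}\{\Psi_i,\Psi_{j-i}\}.
$$
As $\fl_0$ is Lagrangian, the forms vanishing on $\fl_0$ are closed under this
bracket. By (iii), the right side vanishes on $\fl_0$. Up to sign,
$\{\Psi_0,\cdot\,\}$ is the Chevalley--Eilenberg differential of $V^0$. Hence
$d\omega=0$.

\smallskip
{\it Step 2: refinement.} Let $(\fp',\fg',\fc',\pi')$ be the refinement given
by Proposition \ref{prop:kill}. Choose a graded $\fr^2$-stable complement of
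$\fc'^\perp$ in $\fc'$, containing $\fz$. It is isometric to $\fp$ by $\pi'$.
Extend $\gamma$ by the identity on its orthogonal. The new space
$\gamma(\fl_0)$ consists of the pairs $(y,v)\in\fc'\oplus\fe$ such that
$(\pi'y,v)$ lies in the old one. Thus (i) and (ii) persist, and
$\Psi_{|\fl_0}$ is replaced by its pullback. We may therefore assume that
$\omega=d\beta$, where $\beta$ is admissible of degree $N-j$.

\smallskip
{\it Step 3: correction.} Extend $\beta$ to $V$ by means of a graded
equivariant projection $V\to\fl_0$, and define $A$ by
$\langle Ax,y\rangle=\beta(x,y)$. This operator is skew, raises degrees by
$j$, commutes with $\fr^2$ and kills $\fz_0$. Set
$\gamma'=\gamma\exp(-A)$. It satisfies (i). The components $\Psi_i$ with
$i<j$ are unchanged, and $\omega(x,y,z)$ is replaced by
$$
\omega(x,y,z)-\beta(x,[y,z])-\beta(y,[z,x])-\beta(z,[x,y])=0,
$$
where the brackets are those of $\fl_0$. So $\gamma'$ satisfies (iii) for
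$j+1$.

\smallskip
{\it Step 4: restoring {\rm(ii)}.} Let $\fh'$ be the projection to $\fe$ of
$\gamma'(\fl_0)\cap(\fg\oplus\fe)$. It is Lagrangian and $\Delta\fr$-stable,
and it contains $\fz$. Let $x\in\fh_0$ have degree $a$. Since $\beta$ vanishes
on $\fh_0$, the vector $Ax$ lies in $\fh_0^\perp=\fl_0+(\fg\oplus\fh)$. Write
$Ax=y+v$ accordingly, with $y$ and $v$ of degree $a+j$. Then
$$
\gamma'(\wt x+y)\in\gamma\wt x-v+V_{>a+j}\subset(\fg\oplus\fh)+V_{>a+j}.
$$
By (\ref{eq:transv}), we can add terms of degree greater than $a+j$ in $\fl_0$
to $\wt x+y$, so that its image under $\gamma'$ lies in $\fg\oplus\fe$. Hence
every element of $\fh$ of degree $a$ is the lowest term of an element of
$\fh'\cap(\fh+\fe_{>a+j})$.

It follows that $\fh'=\{(x,\psi x):x\in\fd\}$, where $\psi$ is an isometry of
$\fd$ and $\psi-1$ raises degrees by more than $j$. Moreover $\psi$ commutes
with $\fr$ and fixes $Z$ pointwise. Compose $\gamma'$ with $\psi^{-1}$, acting
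on the last summand of $V=\fp\oplus\bar\fd\oplus\fd$. This restores (ii),
preserves (i), and does not change $\Psi_i$ for $i\leq j$. We have obtained a
$(j+1)$-approximation.

\smallskip
{\it Step 5: conclusion.} For an $N$-approximation, $\Phi_V$ vanishes on
$\fl=\gamma(\fl_0)$, because $V$ is positively graded. So $\fl$ is an
$\fr^2$-stable Lagrangian subalgebra of $V$. Looking at lowest terms, we find
that $\fl\cap(0\oplus\fe)=0$ and $\fl+(\fg\oplus\fe)=V$. Therefore $\fl$ is
the graph of an equivariant morphism $\pi_\infty:\fc_\infty\to\fe$, where
$\fc_\infty$ is a subalgebra of $\fp$ and $\fc_\infty+\fg=\fp$.

Since $\fl$ is Lagrangian, $\pi_\infty$ is surjective and preserves the forms,
and $\fc_\infty^\perp\subset\fc_\infty$. The space
$\pi_\infty(\fc_\infty\cap\fg)$ is Lagrangian, so by (ii) it equals $\fh$.
Finally $\fz_0\subset\fl$, so the embedding of $\fz$ in $\fp$ is the same as
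for the graded cover. \hfill\qed\medskip

\subsection{Embeddings of Lie quasi-bialgebras}

\begin{thm}\label{thm:main}
Every finite-dimensional complex Lie quasi-bialgebra is isomorphic to a
sub-quasi-bialgebra of a twist of a finite-dimensional Lie bialgebra.

Equivalently, every Manin pair has a cover $(\fp,\fg,\fc,\pi)$ in which $\fg$
has a complementary Lagrangian subalgebra.
\end{thm}

{\em Proof.} The two statements are equivalent by Lemma \ref{lemma:covers}.
The property to be proved passes to twists, sub-quasi-bialgebras and direct
sums. By parts a and d of that lemma, it is enough to prove it for
$\fu_\Delta$, where $\fu$ is any quadratic Lie algebra.

The largest semisimple ideal of $\fu$ is an orthogonal direct summand, and it
has an $r$-matrix by Proposition \ref{prop:r}. We may thus assume that $\fu$
has no nonzero semisimple ideal. By Proposition \ref{prop:core}, we have
$$
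\wt\fu=E(\ft,\fu,0)\cong E(\fr,\fd,B).
$$
Apply Proposition \ref{prop:deform} to $\fd$, and take the double extensions
of Section \ref{sect:ext}. We obtain a cover $(\wh\fp,\wh\fg)$ of the diagonal
pair of $\wt\fu$, where $\wh\fp=E(\fr^2,\fp,B\oplus(-B))$ and $\fp$ is
strictly $N$-graded. The resulting embedding
$\wt\fu\subset\wh\fg\subset\wh\fp$ maps the center $Z\oplus(\fr^*)^\fr$ of
$\wt\fu$ into the center of $\wh\fp$.

By Lemma \ref{lemma:covers}, $\wt\fu_\Delta$ is a sub-quasi-bialgebra of a
twist of $\wh\fp_\Delta$. By Proposition \ref{prop:r}, $\wh\fp_\Delta$ is a
twist of a Lie bialgebra. Its cobracket is zero, so the cobrackets of all its
twists vanish on the center of $\wh\fp$.

The subspace $\ft^*$ is central in $\wt\fu$, hence in $\wh\fp$. We may
therefore divide by it in all these twists. This makes $\wh\fp/\ft^*$ a Lie
bialgebra, a twist of which contains $\wt\fu_\Delta/\ft^*$. The Lie algebra
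$\wt\fu/\ft^*$ is $\ft\ltimes\fu$. The restriction of $\Phi_{\wt\fu}$ to
$(\ft^*)^\perp=\fu\oplus\ft^*$ is the pullback of $\Phi_\fu$, so the image of
$\varphi_{\wt\fu}$ in $\wedge^3(\ft\ltimes\fu)$ is $\varphi_\fu$. Thus
$\fu_\Delta$ is a sub-quasi-bialgebra of $\wt\fu_\Delta/\ft^*$.
\hfill\qed\medskip

\begin{remark}
The Lie bialgebra may be taken to be factorizable, since it embeds in its
Drinfeld double. The proof applies without change over any algebraically
closed field of characteristic zero.
\end{remark}

\subsection{Embeddings of quasi-Hopf algebras}

Enriquez and Halbout constructed quantization functors $Q$ from Lie
quasi-bialgebras to quasi-Hopf quantized enveloping algebras (\cite{EH}).
They are given by universal formulas on $S(\fg)[[\hbar]]$ and have the
following properties. If $\fg$ is a Lie bialgebra, then $Q(\fg)$ is, up to
twist, a Hopf algebra $U_\hbar\fg$ quantizing $\fg$. If $\fg'$ is a twist of
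$\fg$, then $Q(\fg')$ is isomorphic to a twist of $Q(\fg)$.

\begin{thm}\label{thm:quantum}
Let $\fh$ be a finite-dimensional complex Lie quasi-bialgebra. There are a
finite-dimensional Lie bialgebra $\fg$ and an invertible element
$F\in(U_\hbar\fg)^{\wh\otimes2}$ such that $Q(\fh)$ is isomorphic to a
sub-quasi-bialgebra of the twist of $U_\hbar\fg$ by $F$.
\end{thm}

{\em Proof.} By Theorem \ref{thm:main}, $\fh$ embeds in a twist $\fg'$ of a
finite-dimensional Lie bialgebra $\fg$. The morphism $Q(\fh)\to Q(\fg')$ is
the inclusion $S(\fh)[[\hbar]]\subset S(\fg')[[\hbar]]$, and $Q(\fg')$ is
isomorphic to a twist of $U_\hbar\fg$. \hfill\qed\medskip

\section{Examples} \label{sect:examples}

\subsection{Abelian Lie quasi-bialgebras}

A Lie quasi-bialgebra structure on an abelian Lie algebra $\fh=\fa^*$ consists
of a Lie bracket on $\fa$ and a $3$-cocycle $\varphi$. Twisting changes
$\varphi$ by a coboundary, so $\fh$ is a twist of a Lie bialgebra only if
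$[\varphi]=0$ in $H^3(\fa,\CC)$ (compare \cite{ARZ}). Theorem \ref{thm:main}
applies to every pair $(\fa,\varphi)$. In two cases, the embedding can be read
off from Proposition \ref{prop:r}.

If $\fa$ is abelian, the double is strictly $3$-graded, with $\fa$ in degree
$1$ and $\fh$ in degree $2$. It has an $r$-matrix with eigenvalues
$\pm i/\sqrt3$, so $\fh$ is contained in a twist of a Lie bialgebra of twice
its dimension.

If $\fa$ is simple and $\varphi$ is its Cartan cocycle, the double is
$E(\fa,0,B)$, where $B$ is a nonzero multiple of the Killing form. It again
has an $r$-matrix. Here the larger Lie bialgebra cannot be abelian. Indeed,
its dual would be a finite-dimensional extension of $\fa$ on which $\varphi$
is exact, whereas every such extension splits by Levi's theorem.

\subsection{Remaining cases}

Our results leave the following questions open.

1) Proposition \ref{prop:r} uses roots of unity and a system of positive
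weights, and our proof does not apply over ${\mathbb R}$. The diagonal pair of
a compact semisimple Lie algebra has no complementary Lagrangian subalgebra
(\cite{ARZ}). One would like to know exactly which real Manin pairs are
covered by real Manin triples.

2) The grading of Proposition \ref{prop:filt} need not vary flatly in
families. For this reason, Theorem \ref{thm:quantum} concerns the algebras
$Q(\fh)$, and not arbitrary quasi-Hopf deformations of enveloping algebras.

3) The analogous question for finite-dimensional quasi-Hopf algebras is not
addressed here. Our argument relies on the Levi decomposition, for which we
have no substitute in that setting.

\begin{thebibliography}{AGMM}

\bibitem[AK]{AK} A. Alekseev, Y. Kosmann-Schwarzbach, Manin pairs and moment
maps, {\it J. Differential Geom.} 56 (2000), 133--165.

\bibitem[AGMM]{AGMM} D. Alekseevsky, J. Grabowski, G. Marmo, P. W. Michor,
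Poisson structures on double Lie groups, {\it J. Geom. Phys.} 26 (1998),
340--379.

\bibitem[ARZ]{ARZ} T. Ariel, R. Rubio, M. Zambon, On the Dirac complement
problem, arXiv:2607.15428.

\bibitem[BD]{BD} A. A. Belavin, V. G. Drinfeld, Triangle equations and simple
Lie algebras, {\it Soviet Sci. Rev. Sect. C} 4 (1984), 93--165.

\bibitem[Be]{Be} G. M. Bergman, The diamond lemma for ring theory,
{\it Adv. Math.} 29 (1978), 178--218.

\bibitem[Dr]{Dr} V. G. Drinfeld, Quasi-Hopf algebras, {\it Leningrad Math. J.}
1 (1990), 1419--1457.

\bibitem[EH]{EH} B. Enriquez, G. Halbout, Quantization of quasi-Lie
bialgebras, {\it J. Amer. Math. Soc.} 23 (2010), 611--653.

\bibitem[EKS]{EKS} B. Enriquez, Y. Kosmann-Schwarzbach, Quantum homogeneous
spaces and quasi-Hopf algebras, in {\it Conf\'erence Mosh\'e Flato 1999},
vol. II, Kluwer, 2000.

\bibitem[ER]{ER} B. Enriquez, V. Rubtsov, Quasi-Hopf algebras associated with
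${\mathfrak{sl}}_2$ and complex curves, {\it Israel J. Math.} 112 (1999),
61--108.

\bibitem[EG]{EG} P. Etingof, S. Gelaki, On radically graded finite-dimensional
quasi-Hopf algebras, {\it Mosc. Math. J.} 5 (2005), 371--378.

\bibitem[Ge]{Ge} S. Gelaki, Basic quasi-Hopf algebras of dimension $n^3$,
{\it J. Pure Appl. Algebra} 198 (2005), 165--174.

\bibitem[Ho]{Ho} G. Hochschild, Cohomology classes of finite type and finite
dimensional kernels for Lie algebras, {\it Amer. J. Math.} 76 (1954),
763--778.

\bibitem[MR]{MR} A. Medina, P. Revoy, Alg\`ebres de Lie et produit scalaire
invariant, {\it Ann. Sci. \'Ecole Norm. Sup.} 18 (1985), 553--561.

\bibitem[Ta]{Ta} Y. Tachikawa, On gauging finite subgroups,
{\it SciPost Phys.} 8 (2020), 015.

\bibitem[WWW]{WWW} J. Wang, X.-G. Wen, E. Witten, Symmetric gapped interfaces
of SPT and SET states: systematic constructions, {\it Phys. Rev. X} 8 (2018),
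031048.

\end{thebibliography}

\end{document}
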